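\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\git}{/\!/}
\newcommand{\sy}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf On the Exact Structure of Moduli Spaces\\[1mm] in $\mathbf{AdS_4}$ Supergravity}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\vskip 0.8cm
{\bf ABSTRACT}
\end{center}

\noindent
We classify the local structure of supersymmetric $AdS_4$ moduli spaces in $\cN=1$ and $\cN=2$ supergravity, using the full nonlinear vacuum equations. For $\cN=2$ the gauging may be non-Abelian, non-compact and dyonic. We prove that the vector multiplets contribute no moduli, and that each component of the moduli space is a K\"ahler quotient of a smooth K\"ahler submanifold of the hypermultiplet field space. Near any vacuum it is biholomorphic to $N\git H^\C$, where $N$ is an explicit representation of the unbroken gauge group $H$. Every such quotient occurs, and so does, locally, every real-analytic K\"ahler metric. For $\cN=1$ we show that the possible smooth vacuum loci are exactly the Bohr--Sommerfeld isotropic submanifolds, and that every real-analytic singularity occurs.

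\section{Introduction}

Supersymmetric vacua often come in continuous families, whose geometry is constrained by the unbroken supersymmetry algebra. In a Minkowski vacuum of an $\cN=1$ theory such a family is cut out by holomorphic equations. In $AdS_4$ the equations are not holomorphic, and it is less clear which spaces can arise.

This question was studied by de Alwis, Louis, McAllister, Triendl and Westphal \cite{dA}, who linearized the vacuum equations. For $\cN=1$ supergravity with $n_c$ chiral multiplets they found that the moduli space $\cM$ is totally real, of dimension at most $n_c$. For $\cN=2$ they considered Abelian gaugings with $n_{\rm v}$ vector multiplets, $n_{\rm h}$ hypermultiplets and $n_m$ massive vectors. Their analysis allows up to $n_{\rm v}-n_m$ real moduli from the vector multiplets and up to $n_{\rm h}-n_m$ complex moduli from the hypermultiplets, with a mixing of the two sectors when $n_m>0$. Vacua with $\cN\geq3$ were later shown to have no moduli \cite{LT,LRL}. In the five-dimensional analogue of the $\cN=2$ problem, Tachikawa had shown that the fixed locus of the R-symmetry is K\"ahler \cite{Ta}, and general gaugings were treated to first order in \cite{LM}.\footnote{The conditions for a single $\cN=2$ $AdS_4$ vacuum are given in \cite{HLV,LST}. Their relation to the extremization principle for the R-symmetry is discussed in \cite{AG}.}

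A first-order analysis does not decide which flat directions are obstructed, nor which singularities appear, nor which of the allowed geometries are realized. Here we answer these three questions for $\cN=1$ and $\cN=2$.

Our main result is for $\cN=2$, with a general gauge group $G$. We show that on each component of $\cM$ the vector multiplet scalars are constant up to gauge transformations. The real factor and the mixing allowed in \cite{dA} therefore never occur. The component is a K\"ahler quotient of a smooth K\"ahler manifold, and near any of its points
\begin{equation}\label{main}
\cM\ \simeq\ N\git H^\C
\end{equation}
as complex spaces. Here $H$ is the unbroken gauge group and $N$ is the space \eqref{Ndef} of R-neutral hypermultiplet fluctuations that do not belong to massive vector multiplets. If $m_0$ of the massive vectors are R-neutral and $m_c$ are R-charged, then
\begin{equation}\label{bound}
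\dim_\C\cM\ \leq\ n_{\rm h}-m_0-\tfrac12 m_c\ .
\end{equation}
For Abelian gaugings this lowers the bound of \cite{dA} by $n_{\rm v}-n_m$ real dimensions, and it is sharp. We also prove a converse: every unitary representation $N$ of every compact group $H$ occurs, with an arbitrary invariant real-analytic K\"ahler metric near its origin. So there is no further local constraint on the singularities of $\cM$, or on its metric at generic points.

For $\cN=1$ we replace total reality by a condition that is both necessary and sufficient: the K\"ahler connection must have trivial holonomy on the vacuum locus. We also determine the possible singularities. In contrast with \eqref{main}, they are arbitrary.

Equation \eqref{main} is what the AdS/CFT correspondence predicts, since conformal manifolds of theories with four supercharges are locally quotients of the marginal couplings by the complexified flavor group \cite{Kol,GKSTW}. For $AdS_5$ backgrounds this description has been obtained from generalised geometry in ten and eleven dimensions \cite{Ash}. To our knowledge it has not been proved in four-dimensional gauged supergravity, where a given theory need not have an uplift or a dual. Our argument assumes neither. It concerns the classical two-derivative theory, and our converse statements do not assert that the field spaces are complete or arise in string theory.

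Section \ref{sec:N1} treats $\cN=1$ and section \ref{sec:N2} treats $\cN=2$. Appendix \ref{app:local} derives the local form of a K\"ahler quotient, and Appendix \ref{app:twistor} constructs the field spaces needed for the converse. Throughout, $M_{\rm pl}=1$ and $\cM$ is the set of fully supersymmetric $AdS_4$ vacua modulo $G$. We assume that the image of $G$ in the isometry group of the field space is closed. This image then acts properly, and $H$ denotes the compact stabilizer of a vacuum in it.

\section{$\cN=1$ Supergravity in $AdS_4$}\label{sec:N1}

The chiral scalars $\phi^i$ are coordinates on a K\"ahler manifold ${\cal C}$, whose potential $K$ we take to be real analytic. The superpotential $W$ is a holomorphic section of a line bundle ${\cal L}$ with connection $D=d+\partial K$. A supersymmetric $AdS_4$ vacuum is a point with $DW=0$ and $W\neq0$, that is, a critical point of the gauge invariant function
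\begin{equation}
\cG=K+\ln|W|^2\ .
\end{equation}
The D-terms vanish automatically at such a point \cite{dA}. With $m_{ij}=\partial_i\partial_j\cG$, the quadratic term of $\cG$ at a vacuum is
\begin{equation}\label{quad}
K_{i\bar\jmath}\,v^i\bar v^{\bar\jmath}+\Re(m_{ij}v^iv^j)\ ,
\end{equation}
and its null space consists of the solutions of
\begin{equation}\label{null}
m_{ij}v^j+K_{i\bar\jmath}\,\bar v^{\bar\jmath}=0\ .
\end{equation}

\subsection{Structure of the moduli space}

We first fix ${\cal C}$ and ${\cal L}$ and ask which submanifolds can be vacuum loci.\footnote{The link between isotropic submanifolds and plurisubharmonic functions is classical \cite{DS,CE}. The Bohr--Sommerfeld condition is studied together with holomorphic sections in \cite{Ty}. We use standard tools from this literature.} The answer is as follows.

\begin{quote}\it
A closed real-analytic submanifold $\Sigma\subset{\cal C}$ is the vacuum locus of a superpotential defined on some neighborhood of $\Sigma$ if and only if $D$ has trivial holonomy on $\Sigma$. In particular, the K\"ahler form must vanish on $\Sigma$. If $\Sigma$ is connected and has dimension $n_c$, then $W$ is unique near $\Sigma$ up to a constant factor.
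\end{quote}

Such submanifolds are called Bohr--Sommerfeld isotropic. The condition is necessary because $W|_\Sigma$ is a nowhere vanishing parallel section. The curvature of $D$ is proportional to the K\"ahler form, which must then vanish on $\Sigma$.

For sufficiency, let $w$ be a nowhere vanishing parallel section on $\Sigma$. It is real analytic. Since $\Sigma$ is isotropic it is totally real. It therefore has a basis of Stein neighborhoods $U$, and a complexification $\Sigma^\C$ which is a closed complex submanifold of $U$ for small $U$ \cite{HW,CE}. Real-analytic sections of holomorphic bundles extend holomorphically from $\Sigma$ to a neighborhood in $\Sigma^\C$. After shrinking $U$, Cartan's Theorem B gives two facts:
\begin{itemize}
\item $w$ extends to a nowhere vanishing holomorphic section $W_0$ on $U$;
\item any real-analytic section along $\Sigma$ of the $k$-th symmetric power of the conormal bundle of $\Sigma^\C$ is the leading term of a holomorphic function on $U$ that vanishes to order $k$ on $\Sigma^\C$.
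\end{itemize}

Along $\Sigma$, the $(1,0)$-form $DW_0/W_0$ annihilates $T\Sigma$, and hence $T\Sigma^\C$. It thus equals $df_1$ for a holomorphic function $f_1$ vanishing on $\Sigma^\C$. Every point of $\Sigma$ is a vacuum of $W_1=W_0e^{-f_1}$.

It remains to remove any other vacua nearby. Vectors tangent to $\Sigma$ satisfy \eqref{null}. It follows that $m_{ij}$ has no mixed components between $T\Sigma^\C$ and its Hermitian complement $\nu$. Choose $f_2$ vanishing to second order on $\Sigma^\C$ with $\partial_i\partial_jf_2=m_{ij}$ on $\nu$, and set $W=W_1e^{-f_2}$. Write $v=u+iu'+n$ with $u,u'\in T\Sigma$ and $n\in\nu$. By \eqref{null} and isotropy, the quadratic term \eqref{quad} for $W$ is
\begin{equation}
2|u'|^2+|n|^2\ .
\end{equation}
This is nondegenerate transverse to $\Sigma$, so some neighborhood of $\Sigma$ contains no other critical points.

Finally, the ratio of two admissible superpotentials is constant on a connected $\Sigma$. If $\dim\Sigma=n_c$ then $\Sigma^\C$ is open, and the ratio is constant near $\Sigma$. This proves the statement.

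We now drop the smoothness assumption and divide by the gauge group.

\begin{quote}\it
Near a vacuum with $n_m$ massive vectors, $\cM\simeq\{df=0\}/H$. Here $f={\cal O}(|x|^3)$ is an $H$-invariant real-analytic function on a real representation $N$ of dimension at most $n_c-n_m$. Every such triple $(H,N,f)$ occurs, with $n_c=\dim N$.
\end{quote}

If $u$ and $v$ solve \eqref{null}, then $K_{i\bar\jmath}u^i\bar v^{\bar\jmath}=-m_{ij}u^iv^j$ is symmetric in $u,v$ and hence real. The null space is thus isotropic and has dimension at most $n_c$. It contains the $n_m$ Goldstone directions, and we let $N$ be their orthogonal complement in it. Restrict $\cG$ to the geodesic slice normal to the gauge orbit. The analytic implicit function theorem solves for the directions orthogonal to $N$ uniquely, and therefore $H$-equivariantly. Substituting the solution into $\cG$ and subtracting a constant gives $f$.

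Conversely, let $\phi=x+iy\in N\otimes\C$, gauge $H$, and take
\begin{equation}\label{N1model}
K=2|y|^2\ ,\qquad W=e^{f(\phi)/2}\ .
\end{equation}
Then $\cG=2|y|^2+\Re f(x+iy)$ is even in $y$, and $\partial_y\cG=4y+{\cal O}(|\phi||y|)$. Near the origin the vacuum equations are therefore $y=0$ and $df(x)=0$.

\subsection{Examples}\label{sec:N1ex}

In flat $\C^2$ the plane $\phi_2=\lambda\bar\phi_1$ is totally real for every $\lambda\neq0$, so it passes the test of \cite{dA}. It is isotropic only for $|\lambda|=1$. For other values of $\lambda$ no superpotential has it as a vacuum locus.

In flat $\C$ the circle $|\phi|^2=\rho$ has holonomy $e^{-2\pi i\rho}$. A single-valued $W$ thus requires $\rho$ to be an integer, and then $W\propto\phi^{-\rho}$. This model appears in Appendix B of \cite{dA}. Uniqueness shows that its pole is unavoidable.

Now let $Z=\{f_1=\dots=f_k=0\}$ be any real-analytic set through the origin, and put $f=(\sum_af_a^2)^2$ in \eqref{N1model}. An analytic function is locally constant on its critical set \cite{Lo}, so near the origin $\cM=Z$. Every real-analytic singularity therefore occurs. In particular, branches of different dimensions can meet.

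\section{$\cN=2$ Supergravity in $AdS_4$}\label{sec:N2}

\subsection{Preliminaries}

The field space is $M_{\rm v}\times M_{\rm h}$, with special K\"ahler coordinates $t^i$ and quaternionic-K\"ahler coordinates $q^u$. We collect the properties that we need, referring to \cite{An,dW} for the Lagrangian.

\vskip4pt\noindent
{\it Vector multiplets.}---Let $S=\mathbb{R}^{2n_{\rm v}+2}$, with symplectic form $\sy{\cdot}{\cdot}$. The nonzero multiples $X$ of the holomorphic symplectic section form an immersed cone in $S\otimes\C$. Its tangent space $T_X$ is Lagrangian and is spanned by $X$ and the $\nabla_iX$. These satisfy
\begin{equation}\label{SK}
\Phi\equiv\tfrac i2\sy{\bar X}{X}>0\ ,\qquad \sy{\bar X}{\nabla_iX}=0\ ,\qquad
\tfrac i2\sy{\overline{\nabla_jX}}{\nabla_iX}=-\Phi\,g_{i\bar\jmath}\ .
\end{equation}
The Hermitian form $\frac i2\sy{\bar V}{V}=\sy{\Im V}{\Re V}$ is thus nondegenerate on $T_X$. A real vector in the Lagrangian $T_X$ would lie in its kernel. Hence $X\mapsto\Im X$ is a local diffeomorphism from the cone to $S$.

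\vskip4pt\noindent
{\it Gauging.}---The group $G$, with Lie algebra $\g$, acts symplectically on $S$ preserving the cone, and acts on $M_{\rm h}$ by quaternionic isometries. The embedding tensor is a surjective equivariant map $\Theta:S\to\g$. We define $\Theta^*:\g^*\to S$ by $\sy{\Theta^*\alpha}{s}=\alpha(\Theta s)$. Mutual locality of the charges means
\begin{equation}\label{loc}
\Theta\,\Theta^*=0\ ,
\end{equation}
so that $\Theta^*\g^*$ is an isotropic subspace of $S$.

\vskip4pt\noindent
{\it Hypermultiplets.}---Write $(u,v)$ for the metric on $M_{\rm h}$. Let $I^x$ be a local quaternionic frame with $I^1I^2=I^3$, and let $K^x(u,v)=(I^xu,v)$. The metric is Einstein, and hence real analytic. The $sp(1)$ part of the curvature ${\cal R}(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ is $\kappa K^x(u,v)I^x$ \cite{Sa}. The constant $\kappa$ is positive, because supergravity requires negative scalar curvature.

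Each $\eta\in\g$ gives a Killing vector $k_\eta$, with $[k_\eta,k_\zeta]=-k_{[\eta,\zeta]}$. We normalize the Killing prepotentials so that $P^x_\eta I^x$ is the $sp(1)$ part of the endomorphism $\nabla k_\eta$. Killing vectors obey $\nabla_v(\nabla k)={\cal R}(v,k)$ and $\nabla[k,l]={\cal R}(k,l)-[\nabla k,\nabla l]$. The $sp(1)$ parts of these identities are
\begin{align}
\nabla_vP^x_\eta&=\kappa\,K^x(v,k_\eta)\ ,\label{dP}\\
P^x_{[\eta,\zeta]}&=2\epsilon^{xyz}P^y_\eta P^z_\zeta-\kappa\,K^x(k_\eta,k_\zeta)\ .\label{equiv}
\end{align}
We regard each $P^x(q)$ as an element of $\g^*$.\footnote{We take $n_{\rm h}\geq1$. For $n_{\rm h}=0$ the $P^x$ are constants, and \eqref{vac} below shows at once that the vacua are isolated.}

\subsection{The vacuum conditions}

A point $(t,q)$ is a fully supersymmetric $AdS_4$ vacuum when \cite{HLV,LST,dW}
\begin{equation}\label{susy}
P^x_{\Theta\nabla_iX}=0\ ,\qquad k_{\Theta X}(q)=0\ ,\qquad k^i_{\Theta\bar X}(t)=0\ ,
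\end{equation}
and $P^x_{\Theta X}$ is a nonzero complex multiple of a real vector. Here $k^i$ are the Killing vectors on $M_{\rm v}$. It is convenient to put these conditions in attractor form, as in \cite{LST}. Define
\begin{equation}
B=\{X:\ \Im X\in\Theta^*\g^*\}\ ,\qquad \Theta^*\alpha(X)=\Im X\ ,\qquad \xi(X)=\Theta X\ .
\end{equation}
Then $B$ is an analytic submanifold of the cone, and $\alpha:B\to\g^*$ is an equivariant local diffeomorphism. By \eqref{loc}, $\xi=\Theta\,\Re X$ is real. Moreover $\alpha(\xi)=\Phi$.

We claim that the vacua are the solutions $(X,e,q)$ of
\begin{equation}\label{vac}
P^x(q)=e^x\,\alpha(X)\ ,\qquad k_{\xi(X)}(q)=0\ ,
\end{equation}
where $X\in B$ lies over $t$ and $e^x$ is a unit vector.

The first condition in \eqref{susy} says that the three vectors $\Theta^*P^x$ lie in the symplectic plane spanned by $\Re X$ and $\Im X$. By \eqref{loc} they are parallel, and they do not all vanish. Rescaling $X$ gives $\Theta^*P^x=e^x\,\Im X$, and \eqref{vac} follows.

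Conversely, \eqref{vac} implies the first two conditions in \eqref{susy}, and also $P^x_{\Theta X}=\Phi e^x$. The flow of $\xi$ fixes $q$ and rotates the quaternionic frame about $P^x_\xi\propto e^x$. It therefore fixes $e$, and so it fixes $\alpha=e^xP^x(q)$. As $\alpha$ is an equivariant local diffeomorphism, the flow fixes $X$. This gives the third condition.

The pair $(X,e)$ is determined by $(t,q)$ up to an overall sign, which is the sign of the R-charge. We include this sign in the data of a vacuum.\footnote{Forgetting the sign identifies the space $\cM_0$ defined below with a disjoint conjugate copy. The only exception is when an element of $G$ maps $X_0$ to $-X_0$. Such a gauged charge conjugation acts on $\cM_0$ as an antiholomorphic involution, by which one then divides.}

\vskip4pt\noindent
{\it A concavity property.}---Use $\alpha$ as a local coordinate on $B$. The imaginary part of $\sy{\delta X}{X}=0$ gives $\sy{\Im\delta X}{\Re X}=\sy{\Im X}{\Re\delta X}$. Therefore
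\begin{equation}\label{dPhi}
\delta\Phi=2\,\delta\alpha(\xi)\ ,
\end{equation}
and the Hessian of $\Phi$ is $2\,\delta\alpha(\delta\xi)=2\sy{\Im\delta X}{\Re\delta X}$.

Suppose that $\delta\alpha(\xi)=0$, that is, $\sy{\Im\delta X}{\Re X}=0$. Locality gives $\sy{\Im\delta X}{\Im X}=0$ as well. Together with $\sy{\delta X}{X}=0$ these imply $\sy{\overline{\delta X}}{X}=0$, so $\delta X=\delta t^i\,\nabla_iX$. From \eqref{SK} we conclude that
\begin{equation}\label{concave}
\delta\alpha(\xi)=0\ ,\quad\delta\alpha\neq0\qquad\Longrightarrow\qquad
\delta\alpha(\delta\xi)=-\Phi\,g_{i\bar\jmath}\,\delta t^i\delta\bar t^{\bar\jmath}<0\ .
\end{equation}
We will use this inequality twice, first to fix the vector multiplets and then to exclude holomorphic obstructions.\footnote{The function $\Phi$ is the Hesse potential of special geometry \cite{Fr}, restricted to $\Theta^*\g^*$. At fixed charges, the isolation of supersymmetric attractor points is well known \cite{FGK}. The difficulty here is that the charges $P^x(q)$ can vary. Our treatment is modeled on Kirwan's description of the critical sets of the squared moment map \cite{Ki}.}

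\subsection{Structure of the moduli space}

Fix a vacuum $(X_0,e_0,q_0)$, and write $\alpha_0$, $\xi_0$, $\Phi_0$ for the corresponding values. The R-symmetry generator is $R=\xi_0/\Phi_0$, so that $\alpha_0(R)=1$. Let $G_0\subset G$ be the stabilizer of $X_0$, and let $\cM_0\subset\cM$ consist of the vacua with $X\in G\cdot X_0$. Define
\begin{equation}
F=\{q\in M_{\rm h}:\ k_R(q)=0\ ,\ \ |P_R(q)|=1\}\ .
\end{equation}
By \eqref{dP}, $P^x_R$ is parallel along the zero set of $k_R$. So $F$ is a union of components of that zero set, and is totally geodesic. We will prove the following.

\begin{quote}\it
(i) $\cM_0$ is a union of connected components of $\cM$. The Lie algebra of $G_0$ is the centralizer of $R$.

(ii) $\cM_0$ is the K\"ahler quotient by $G_0$ of a smooth K\"ahler submanifold $F'\subset F$.

(iii) Near a vacuum $(X_0,e,q)$, $\cM_0$ is biholomorphic to a neighborhood of the origin in $N\git H^\C={\rm Spec}\,\C[N]^H$, where
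\begin{equation}\label{Ndef}
N=\{v\in T_qM_{\rm h}:\ \nabla_vk_R=0\ ,\ \ v\perp k_\eta,\,I^xk_\eta\ \ \forall\,\eta,x\}\ .
\end{equation}
Its dimension obeys \eqref{bound}.
\end{quote}

\vskip4pt\noindent
{\it R-charges.}---The flow of $R$ fixes $X_0$. It thus preserves the line $\C X_0$ and its Hermitian complement in $T_{X_0}$, and the Hermitian form is definite on each. Hence it preserves a Euclidean metric on $T_{X_0}\cong S$, and on the quotient $\g$. We may therefore decompose
\begin{equation}
\g=\g_0\oplus\g_c\ ,\qquad \g_c=\bigoplus_{r>0}\g_r\ ,\qquad {\rm ad}_R^2=-r^2\ \text{ on }\g_r\ ,
\end{equation}
where $\g_0$ is the centralizer of $R$. Dually $\g^*=\g_0^*\oplus\g_c^*$, and $\alpha_0\in\g_0^*$.

\vskip4pt\noindent
{\it The vector multiplets are fixed.}---We prove (i) in four steps.

First, $\Phi$ is locally constant on the set of vacua. Along a differentiable path of solutions of \eqref{vac} we have $\alpha=e^xP^x$, so
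\begin{equation}
\tfrac12\dot\Phi=\dot\alpha(\xi)=\dot e^xP^x_\xi+\kappa\,e^xK^x(\dot q,k_\xi)=0\ .
\end{equation}
Here $\dot e$ is the covariant derivative, and we used $\dot e\perp e$, $P_\xi\propto e$ and $k_\xi=0$. The solutions form a real-analytic set. If solutions with $\Phi\neq\Phi_0$ accumulated at our vacuum, the curve selection lemma \cite{Lo} would give an analytic arc of such solutions starting there. That is impossible.

Second, we fix a gauge. If $\eta$ annihilates $\alpha_0$, then it fixes $X_0$ and hence $\xi_0$, so $\eta\in\g_0$. The map $\eta\mapsto{\rm ad}^*_\eta\alpha_0$ is therefore injective on $\g_c$. It commutes with $R$, so it maps $\g_c$ isomorphically onto $\g_c^*$. By the inverse function theorem, a small transformation in $\exp\g_c$ brings any nearby vacuum to one with
\begin{equation}\label{gauge}
\alpha\in\g_0^*\ .
\end{equation}
This transformation depends continuously on the vacuum.

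Third, in this gauge $q$ lies on $F$. Since $\alpha$ is R-invariant, so are $X$ and $\xi$. Choose coordinates $(z,y)$ near $q_0$ with $F=\{y=0\}$. For every $\xi\in\g_0$ the field $k_\xi$ commutes with $k_R$ and is tangent to $F$. Its $y$-components thus have the form
\begin{equation}
k^y_\xi=M(\xi,z,y)\,y\ ,
\end{equation}
with a continuous matrix $M$. At $(\xi_0,q_0)$ this matrix is $\Phi_0\nabla k_R$ restricted to the normal space of $F$. It is invertible, because $\nabla k_R$ is skew with kernel $TF$. So $k_\xi(q)=0$ forces $y=0$ for all nearby vacua.

Fourth, $q\in F$ and \eqref{vac} give $|\alpha(R)|=|P_R(q)|=1$. By continuity $\alpha$ lies on the affine hyperplane $\alpha(R)=1$. By \eqref{dPhi} and \eqref{concave}, $\alpha_0$ is a strict local maximum of $\Phi$ on this hyperplane. The first step says that $\Phi=\Phi_0$. Hence
\begin{equation}
\alpha=\alpha_0\ ,\qquad X=X_0\ .
\end{equation}

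This argument applies at every vacuum. The orbit $G\cdot X$ is thus locally constant, and $\cM_0$ is open and closed in $\cM$. Small transformations generated by $\g_0$ preserve \eqref{gauge}, so they fix $X_0$. Together with the second step, this shows that $\g_0$ is the Lie algebra of $G_0$, and (i) is proved. In particular, the gauge couplings and theta angles, which depend only on $t$, are constant on $\cM_0$ in the gauge $X=X_0$.

When $X=X_0$, equation \eqref{vac} gives $e^x=P^x_R(q)$. We have therefore found a homeomorphism
\begin{equation}\label{Y}
\cM_0=Y/G_0\ ,\qquad Y=\{q\in F:\ P^x(q)=P^x_R(q)\,\alpha_0\}\ .
\end{equation}

\vskip4pt\noindent
{\it The fixed locus.}---Choose the frame along $F$ so that $P^x_R=\delta^{x3}$. Then $A\equiv\nabla k_R$ is the sum of $I^3$ and an endomorphism commuting with all $I^x$. Hence $[A,I^3]=0$ and $[A,I^1]=2I^3I^1$. The tangent space of $M_{\rm h}$ splits orthogonally as
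\begin{equation}\label{weights}
T_qM_{\rm h}=\bigoplus_{w\in\mathbb{R}}T_w\ ,\qquad A=wI^3\ \text{ on }T_w\ ,\qquad I^1T_w=T_{2-w}\ .
\end{equation}
The subspace $TF=T_0$ is invariant under $I^3$, which is parallel along $F$. So $F$ is K\"ahler, with K\"ahler form $K^3$. This step is the same as in five dimensions \cite{Ta}.

On $F$ we have $k_{[R,\eta]}=Ak_\eta$. With $P^+=P^1+iP^2$, equation \eqref{equiv} gives
\begin{equation}
P^3_{[R,\eta]}=0\ ,\qquad P^+_{[R,\eta]}=2iP^+_\eta\ .
\end{equation}
Thus $P^3$ vanishes on $\g_c$, and $P^+$ vanishes on every $\g_r$ with $r\neq2$, including $\g_0$. On $\g_2$, $P^+$ is complex linear for the complex structure $\frac12{\rm ad}_R$. The equations for $Y\subset F$ reduce to
\begin{equation}\label{FD}
P^+\big|_{\g_2}=0\ ,\qquad\quad \mu\equiv\kappa^{-1}(P^3-\alpha_0)\big|_{\g_0}=0\ .
\end{equation}
We call these the F-term and D-term equations. The F-term equations arise only for non-Abelian $G$.

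\vskip4pt\noindent
{\it The F-terms are never singular.}---By \eqref{dP} and the quaternion algebra, $\nabla_{I^3v}P^+=i\nabla_vP^+$. So $\nabla P^+$ is a complex-linear map
\begin{equation}\label{dF}
T_0\ \longrightarrow\ {\rm Hom}_\C(\g_2,\C)\ .
\end{equation}
We now show that it is onto at every point of $Y$.

Take $0\neq\eta\in\g_c$, and consider the gauge variation $\delta\xi=[\eta,\xi_0]$, $\delta\alpha=-\alpha_0\circ{\rm ad}_\eta$. We saw that $\delta\alpha\neq0$. Also $\delta\alpha(\xi_0)=0$, since $\alpha_0$ is R-invariant. Then \eqref{concave} gives $\alpha_0([\eta,[\eta,R]])>0$. On $Y$ we can evaluate the same quantity using \eqref{equiv}:
\begin{equation}\label{positive}
0<\alpha_0([\eta,[\eta,R]])=\kappa\,K^3(k_\eta,Ak_\eta)=\kappa\sum_ww\,|k_\eta^{(w)}|^2\ ,
\end{equation}
where $k_\eta^{(w)}$ is the component of $k_\eta$ in $T_w$. For $\eta\in\g_2$ we have $A^2k_\eta=-4k_\eta$, so only $w=\pm2$ occur. Since $\kappa>0$, it follows that $k^{(2)}_\eta\neq0$.

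If \eqref{dF} were not onto, some nonzero $\eta\in\g_2$ would have $\nabla_vP^+_\eta=0$ for all $v\in T_0$. By \eqref{dP}, $k_\eta$ would be orthogonal to $I^1T_0=T_2$, which we have just excluded.

The points of $F$ where $P^+=0$ and \eqref{dF} is onto thus form a smooth $G_0$-invariant complex submanifold $F'$ that contains $Y$. Its complex codimension in $F$ is $\frac12\dim\g_2$.

\vskip4pt\noindent
{\it The K\"ahler quotient.}---The group $G_0$ fixes $R$ and $\alpha_0$, and acts on $F'$ by holomorphic isometries. Its image in the isometry group is closed and acts properly. By \eqref{dP}, $\mu$ is an equivariant moment map for this action. Equations \eqref{Y} and \eqref{FD} now give
\begin{equation}\label{quotient}
\cM_0=\{q\in F':\ \mu(q)=0\}/G_0\ .
\end{equation}
The Goldstone directions of $\g_c$, including their components along $M_{\rm v}$, are R-charged and hence orthogonal to $F$. The physical metric on $\cM_0$ is therefore the K\"ahler quotient metric. This proves (ii).

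As shown in Appendix \ref{app:local}, a quotient \eqref{quotient} is locally biholomorphic to $N\git H^\C$, where $N$ is the orthogonal complement in $T_qF'$ of the vectors $k_\eta$ and $I^3k_\eta$ with $\eta\in\g_0$. This is the space \eqref{Ndef}. Indeed, for $v\in T_0$, orthogonality to $I^{1,2}k_\eta$ with $\eta\in\g_2$ means that $v$ is tangent to $F'$. The remaining conditions in \eqref{Ndef} hold automatically by \eqref{weights}.

\vskip4pt\noindent
{\it The dimension.}---Let $O_0$ and $O_c$ be the spans of the $k_\eta(q)$ for $\eta$ in $\g_0$ and $\g_c$, and let $O=O_0\oplus O_c$. Their dimensions are the numbers $m_0$ and $m_c$ of neutral and charged massive vectors. This is because $\g_0$ fixes $t$, while $k_\eta(q)\neq0$ for all nonzero $\eta\in\g_c$ by \eqref{positive}.

By \eqref{equiv}, $K^3$ vanishes on $O_0\subset T_0$, and $O_c$ is orthogonal to $T_0$. So $O+I^3O$ has complex dimension at least $m_0+\frac12m_c$. Again by \eqref{equiv}, $K^1$ and $K^2$ vanish on $O$. They also vanish on $T_0$, and between $N$ and $O$. The complex subspace $E=N\oplus(O+I^3O)$ is therefore orthogonal to $I^1E$, and $\dim_\C E\leq n_{\rm h}$. Since $\dim_\C N\git H^\C\leq\dim_\C N$, this gives \eqref{bound} and completes the proof of (iii).

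The spaces $N\git H^\C$ are normal. Each connected component of $\cM$ is thus irreducible and of constant dimension. The intersecting branches found in section \ref{sec:N1ex} cannot occur for $\cN=2$.

\subsection{Realization and examples}

Let $H$ be a compact Lie group, and let $G=U(1)\times H$ act on $M_{\rm h}$. Suppose that the generator $R$ of $U(1)$ has a nonempty locus $F$. Choose an $H$-invariant linear form $\lambda$ on the Lie algebra of $H$, and a basis $\eta_a$ that is orthonormal for an invariant metric. Take $n_{\rm v}=\dim H$ and the prepotential
\begin{equation}\label{prep}
{\cal F}=-\tfrac i2\Big((X^0)^2-\sum_a(X^a)^2\Big)\ .
\end{equation}
Let the electric vectors gauge $\tau_0=R$ and $\tau_a=\eta_a-\lambda(\eta_a)R$. The prepotential is invariant under the adjoint action, so this is a standard electric gauging \cite{An}.

At $X^0=1$, $X^a=0$ one finds $\xi=R$, $\alpha(\tau_0)=1$ and $\alpha(\tau_a)=0$. Since $R$ is central, $F'=F$ and
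\begin{equation}\label{model}
\cM_0=\{q\in F:\ P^3_{\eta_a}(q)=\lambda(\eta_a)\}/H\ .
\end{equation}

In Appendix \ref{app:twistor} we construct $M_{\rm h}$ so that $F$ is a neighborhood of the origin in any given unitary representation of $H$, with any given invariant analytic K\"ahler metric, and with $P^x_{\eta_a}=0$ at the origin. Setting $\lambda=0$ gives the converse to our main result.

\begin{quote}\it
Let $N$ be a unitary representation of a compact Lie group $H$, with an $H$-invariant real-analytic K\"ahler metric near the origin. Let $\mu$ be the moment map with $\mu(0)=0$. Near the origin, $\mu^{-1}(0)/H$ with its quotient metric is the $AdS_4$ moduli space of an $\cN=2$ supergravity with $n_{\rm h}=\dim_\C N$ and $n_{\rm v}=\dim H$.
\end{quote}

For trivial $H$ this says that every real-analytic K\"ahler metric occurs locally.

Explicit examples are obtained from quaternionic hyperbolic space, viewed as the unit ball in $\mathbb{H}^n$. Let $R$ generate $q\mapsto e^{i\tau}qe^{-i\tau}$. Then $F$ is the unit ball in $\C^n$, and $H$ can be any closed subgroup of $U(n)$.
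\begin{itemize}
\item Let $H=U(1)^m$ rotate the first $m$ coordinates, and let $\lambda$ be the value of $P^3$ at a point where these are all nonzero. At that vacuum $m_0=m$ and $\dim_\C\cM=n-m$. So \eqref{bound} is sharp for Abelian gaugings, for every $m\leq n$.
\item Let $H=U(1)$ act with equal charges, and let $\lambda$ be a nonzero value of $P^3$. The level set is a sphere, and $\cM_0=\C P^{n-1}$ is compact.
\item For $n=4$, $U(1)$ charges $(1,1,-1,-1)$ and $\lambda=0$, the moduli space has a conifold singularity.
\end{itemize}

Our last example has F-terms. Let $M_{\rm h}$ be real hyperbolic four-space, and let $G=SO_0(2,1)$ act in the standard way, preserving a totally geodesic plane. Use \eqref{prep} with $n_{\rm v}=2$, where $\tau_0=R$ is the rotation about a point $q_0$ of this plane and $\tau_{1,2}$ are the boosts. The normalization $|P_R(q_0)|=1$ means that $R$ rotates the plane with angular velocity two. At $q_0$ the boosts have $\nabla k=0$, so their prepotentials vanish and \eqref{vac} holds. The boosts span $\g_2$, and their Killing vectors span $T_2$, in agreement with \eqref{positive}. The locus $F$ is the orthogonal plane through $q_0$. The F-terms lift it, and the vacuum is isolated modulo $G$, as \eqref{bound} requires for $n_{\rm h}=1$ and $m_c=2$.

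\appendix
\vskip 1cm
\noindent{\bf\Large Appendix}

\section{Local Form of the K\"ahler Quotient}\label{app:local}

We use a theorem of Heinzner and Stratmann \cite[Theorems 1 and 2, Corollary 4]{HS}. Let a Lie group $\Gamma$ act properly by holomorphic isometries on a K\"ahler manifold, with equivariant moment map $\mu$. Then $\mu^{-1}(0)/\Gamma$ is a reduced normal complex space with a K\"ahler structure. Moreover, each $q\in\mu^{-1}(0)$ has an invariant neighborhood $U$ such that restriction identifies the invariant holomorphic functions on $U$ with the holomorphic functions on $(\mu^{-1}(0)\cap U)/\Gamma$.

We apply this to the image $\Gamma$ of $G_0$ acting on $F'$. The theorem also applies to any invariant open subset, so $U$ can be taken arbitrarily small. The local ring of $\cM_0$ at $q$ is thus the ring of germs of invariant holomorphic functions along the orbit of $q$. We compute it by the usual slice argument.

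Let $\mathfrak m$ be an $H$-invariant complement to the Lie algebra of $H$ in that of $\Gamma$. The orbit of $q$ is isotropic, hence totally real, so
\begin{equation}
T_qF'\cong(\mathfrak m\otimes\C)\oplus N\ .
\end{equation}
By averaging, the compact group $H$ acts linearly in suitable holomorphic coordinates at $q$. This embeds a ball in $N$ as an $H$-invariant complex submanifold through $q$. The holomorphic parts of the Killing vectors generate a local action of the complexified Lie algebra, and
\begin{equation}
(\zeta,x)\ \mapsto\ \exp(\zeta)\cdot x\ ,\qquad \zeta\in\mathfrak m\otimes\C\ ,\quad x\in N\ ,
\end{equation}
is an $H$-equivariant holomorphic chart. An invariant holomorphic function is independent of $\zeta$ and is $H$-invariant in $x$.

Conversely, take an $H$-invariant holomorphic germ $f(x)$. In the local complexified group we can write $\gamma\exp\zeta=\exp(\zeta')\,h$, with $h\in H^\C$ near the identity. Hence $f$ is annihilated by all the Killing vectors. By the slice theorem for proper actions it extends uniquely to an invariant function near the orbit. The extension is holomorphic, since $\Gamma$ acts holomorphically.

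The local ring is therefore the ring of $H$-invariant convergent power series on $N$. This is the analytic local ring of $N\git H^\C$ at the origin. A germ of a complex space is determined by its local ring, so \eqref{main} follows.

\section{Field Spaces with a Prescribed Fixed Locus}\label{app:twistor}

Quaternionic-K\"ahler metrics around a given K\"ahler manifold were constructed in projective superspace in \cite{KLU} and by twistor methods in \cite{Bo}, see also \cite{Hi}. The construction below is a local form of the latter. We spell it out because we need to control the action of $H$ and the sign of the curvature.

We use the inverse twistor theorem of LeBrun \cite{Le}, due to Ward for $n=1$ \cite{Wa}. Let $Z$ be a complex manifold of dimension $2n+1$ with a holomorphic contact distribution ${\cal D}$. Let $\sigma$ be an antiholomorphic involution without fixed points that preserves ${\cal D}$. Then the $\sigma$-invariant rational curves transverse to ${\cal D}$ with normal bundle ${\cal O}(1)^{2n}$ form a $4n$-manifold. It carries a quaternionic-K\"ahler metric, possibly indefinite, with nonzero scalar curvature and with twistor space locally $Z$. The metric is canonical up to a constant factor. We fix this factor, including its sign, by giving $\kappa$ its supergravity value.

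Let $n=\dim_\C N\geq1$, and let $K(x,\bar x)$ be an $H$-invariant potential for the given metric. Extend it to a holomorphic function $K(x,\tilde x)$. After a K\"ahler transformation, $K(x,0)=K(0,\tilde x)=0$. Take two charts $(x^a,y_a,s)$ and $(\tilde x^a,\tilde y_a,\tilde s)$, with contact forms
\begin{equation}
\vartheta=ds+y_a\,dx^a\ ,\qquad \tilde\vartheta=d\tilde s+\tilde y_a\,d\tilde x^a\ .
\end{equation}
For a real constant $c\neq0$, glue them by
\begin{equation}\label{glue}
s\tilde s=-e^{cK(x,\tilde x)}\ ,\qquad
y_a=-cs\,\frac{\partial K}{\partial x^a}\ ,\qquad
\tilde y_a=-c\tilde s\,\frac{\partial K}{\partial\tilde x^a}\ .
\end{equation}
The mixed Hessian of $K$ is invertible, so \eqref{glue} is a biholomorphic change of coordinates near the annulus $x=y=0$, $\frac12\leq|s|\leq2$. It defines a germ of a complex manifold $Z$ along the rational curve $C_0=\{x=y=0\}$.

The hypotheses of the theorem hold. On the overlap $\vartheta/s+\tilde\vartheta/\tilde s=0$, so the contact structures agree, and $C_0$ is transverse to them. Let $\sigma$ send the point $(x,y,s)$ of the first chart to the point $(\bar x,\bar y,\bar s)$ of the second. This respects \eqref{glue} because $K$ is real, and it acts on $C_0$ as $s\mapsto-1/\bar s$. Choosing coordinates in which the mixed Hessian at the origin is the identity, the linearization of \eqref{glue} along $C_0$ is
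\begin{equation}
\delta y=-cs\,\delta\tilde x\ ,\qquad \delta x=c^{-1}s\,\delta\tilde y\ .
\end{equation}
The normal bundle is therefore ${\cal O}(1)^{2n}$. We let $M_{\rm h}$ be a small neighborhood of $C_0$ in the resulting manifold.

The group $H$ acts linearly on $x,y,\tilde x,\tilde y$ and fixes $s,\tilde s$. It commutes with the circle action $(x,y,s)\mapsto(x,e^{2i\tau}y,e^{2i\tau}s)$, which has opposite weights in the second chart. Both actions preserve ${\cal D}$ and commute with $\sigma$. So $U(1)\times H$ acts isometrically on $M_{\rm h}$, which we choose invariant. Since $H$ fixes $C_0$ pointwise, its prepotentials vanish at that point of $M_{\rm h}$.

Holding $x$ and $\tilde x=\bar x$ fixed in \eqref{glue} and varying $s$ gives $\sigma$-invariant curves $C_x$. The circle rotates each $C_x$ with angular velocity two. Its generator $R$ therefore has $k_R=0$ and $|P_R|=1$ at these points. They form a family of real dimension $2n$. This is all of $F$ near $C_0$, because $T_0$ and $I^1T_0=T_2$ are independent subspaces in any signature.

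For a suitable sign of $R$, the complex structure $I^3$ at $C_x$ is the point $y=s=0$ of that curve. The $x^a$ are then holomorphic coordinates on $F$. To find the metric, recall that $TZ/{\cal D}$ is the tangent bundle to the twistor lines. Along $y=s=0$ it is identified with the bundle spanned by $I^1$ and $I^2$, and its Chern connection with the Levi-Civita connection \cite{Sa}. Its curvature is thus a fixed nonzero multiple of $\kappa K^3|_F$.

On the other hand, $\sigma$ acts on $C_x$ as $s\mapsto-e^{cK}/\bar s$. In the round metric for which this is the antipodal map, the holomorphic section $\partial_s$ of $TZ/{\cal D}$ has squared norm $4e^{-cK}$ at $s=0$. Comparing the two expressions for the curvature gives
\begin{equation}
\kappa\,K^3\big|_F=b\,c\;i\partial\bar\partial K\ ,
\end{equation}
where $b$ is a nonzero real number independent of $c$ and $K$. We choose $c$ so that $K^3|_F$ is the given K\"ahler form. The tangent space of $M_{\rm h}$ along $F$ is the orthogonal sum $TF\oplus I^1TF$, so the metric is positive definite near $C_0$. It has $\kappa>0$ by construction, and is therefore an admissible hypermultiplet metric.

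\end{document}
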